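\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Wf}{W_{\circ}}
\newcommand{\alc}{\mathfrak{A}_{\circ}}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem*{defn}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Optimal bounds for the Diamond Property]{Optimal Bounds for the Diamond Property in Infinite Coxeter Groups and an Application to Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rostami proved that a non-translation in an Iwahori-Weyl group can be moved, through length-preserving conjugations by simple reflections, to an element that one more such conjugation makes longer. Marquis and Raum extended this to all infinite irreducible Coxeter groups. I prove that the number of length-preserving steps is bounded independently of the element, and I determine the optimal bound for every such group. In affine type it is $h-2$, where $h$ is the Coxeter number. In indefinite type it is the largest $k$ such that two inversion sets can cover all positive roots of depth at most $k$, and it never exceeds $28$, whatever the rank and the Coxeter matrix. A consequence is a sharp inequality bounding the leading coefficients of an element of a Hecke algebra by its commutators with the generators.
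\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An infinite irreducible Coxeter system $(W,S)$ is either \emph{affine}, meaning that $W$ is the affine Weyl group of a root system, or else is called \emph{indefinite}. In both cases $W$ indexes a basis of a Hecke algebra, and questions about the center of this algebra become questions about how the length function $\ell$ changes under conjugation by $S$. A central element has equal coefficients at $w$ and $sws$ if these have equal length. If $sws$ is longer than $w$, then the coefficient at $w$ is determined by coefficients at longer elements.

Following Rostami \cite{Ros}, call a conjugation by $s\in S$ \emph{lateral} if it preserves length, and say that $w$ has the \emph{Diamond Property} if some sequence of lateral conjugations takes it to an element $w'$ with $\ell(sw's)>\ell(w')$ for some $s\in S$. The main theorem of \cite{Ros} is that all non-translations in Iwahori-Weyl groups have this property. Marquis and Raum \cite{MR} gave a shorter proof for affine Weyl groups, proved the property for every $w\neq1$ in every indefinite group, and deduced that Hecke algebras of indefinite type have trivial center. Chen \cite{Chen} then treated conjugation by a standard parabolic subgroup.

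These theorems do not say how many lateral conjugations are needed, or even whether the number stays bounded as $w$ varies. In this paper I show that it does, and I find its maximum.

\subsection{Statement of results}

\begin{center}
\emph{The standard terms used here are recalled in \S\ref{Snotation}.}
\end{center}

Let $(W,S)$ be infinite and irreducible with $S$ finite, and set $\Wt=W\rtimes\Aut(W,S)$. Call $w\in\Wt$ \emph{eligible} if either $W$ is indefinite and $w\neq1$, or $W$ is affine and the linear part of $w$ is a non-identity element of the finite Weyl group $\Wf$.

An Iwahori-Weyl group $\Lambda\rtimes\Wf$ with irreducible root system, or more generally a quasi-Coxeter group as in \cite{Ros}, maps to $\Wt$ compatibly with length and with conjugation by $S$. The elements with eligible image are exactly those outside $\Lambda$, so the setting of \cite{Ros} is included.

\begin{defn}
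If $W$ is indefinite, its \emph{Covering Depth} $\kappa(W)$ is the least $k$ such that the set of positive roots of depth at most $k$ is not contained in the union of two inversion sets. Set
\[
R(W)=\begin{cases} h-2 & \text{if $W$ is affine and $\Wf$ has Coxeter number $h$,}\\ \kappa(W)-1 & \text{if $W$ is indefinite.}\end{cases}
\]
\end{defn}

\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item If $w\in\Wt$ is eligible, then there exist $n\leq R(W)$ and $s_1,\dots,s_n,s\in S$ such that the elements $w_i=s_i\cdots s_1ws_1\cdots s_i$ satisfy
\[
\ell(w)=\ell(w_1)=\dots=\ell(w_n)<\ell(sw_ns).
\]
\item The bound is optimal for every $W$: there is an eligible $w\in W$ such that $\ell(x^{-1}wx)\leq\ell(w)$ for all $x\in W$ with $\ell(x)\leq R(W)$.
\item If $W$ is indefinite, then $R(W)\leq28$.
\end{enumerate}
\end{maintheorem}

Thus $28$ lateral conjugations suffice in every infinite irreducible Coxeter group outside the families $\widetilde A_n,\widetilde B_n,\widetilde C_n,\widetilde D_n$. This constant is best possible, since $R(\widetilde E_8)=28$. I have not computed the maximum of $R(W)$ over the indefinite groups alone, and I do not claim that it is $28$. At the other extreme, an indefinite group has $R(W)=0$ exactly when $S$ is not a union of two spherical subsets.

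\begin{remark}
Theorem C of \cite{MR} provides a sequence of conjugations by $S$ along which the length never decreases and tends to infinity. Iterating (1) gives such a sequence whose $n$-th term has length at least $\ell(w)+2\lfloor n/(R(W)+1)\rfloor$. Proposition \ref{Pindefinite} below allows only conjugation by an indefinite subset $J\subset S$, and so makes the corresponding case of \cite[Theorem B]{Chen} uniform as well. The proofs here do not use the theorems of \cite{Ros}, \cite{MR} or \cite{Chen}.
\end{remark}

For the Hecke algebra, the Main Theorem gives the following. The notation is explained in \S\ref{Shecke}.

\begin{corollary}
Let $f=\sum f_xT_x$ be supported on elements of length at most $L$. If $w$ is eligible and $\ell(w)=L$, then
\[
|f_w|\leq(R(W)+1)\max\bigl\{\,|(T_sf-fT_s)_x| \;:\; s\in S,\ \ell(x)=L+1\,\bigr\}.
\]
The constant $R(W)+1$ is optimal.
\end{corollary}

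\subsection{Outline of paper}

In \S\ref{Snotation}, I fix notation. In \S\ref{Slemmas}, I prove two criteria, each of which bounds the number of lateral conjugations by the depth of a single root. The first suits affine groups. The second suits indefinite groups, and involves the centralizer of $w$ for the Demazure product. In \S\ref{Spowers}, I control this centralizer using a theorem of Krammer. In \S\ref{Scovering}, I prove that $\kappa(W)\leq29$. In \S\ref{Sproof}, I prove the Main Theorem, and in \S\ref{Shecke} the Corollary.

\section{Notation and Setup}\label{Snotation}

Unless otherwise stated, $(W,S)$ is any Coxeter system with $S$ finite. General references are \cite{BB} and \cite{Hum}.

\subsection{Roots and inversion sets}

Let $V$ have basis $(\alpha_s)_{s\in S}$ and bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Let $\Phi\supset\Phi^+$ be the roots and the positive roots, and let $s_\alpha$ be the reflection in $\alpha$. For $J\subset S$, the symbols $W_J$, $V_J$, $\Phi_J$ have their usual meanings. Calling $J$ affine or indefinite includes the assumption that it is irreducible.

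The group $\Wt$ acts on $V$, and $\ell$ extends to $\Wt$ by $\ell(x\delta)=\ell(x)$ for $x\in W$ and $\delta\in\Aut(W,S)$. The support $\supp(x\delta)$ is the smallest $\delta$-stable subset of $S$ containing the letters of a reduced word for $x$.

The \emph{inversion set} of $x\in\Wt$ is $N(x)=\{\alpha\in\Phi^+ : x^{-1}\alpha<0\}$. It has $\ell(x)$ elements. I use the following facts freely.
\begin{itemize}
\item For $\alpha\in\Phi^+$, one has $\ell(s_\alpha x)<\ell(x)$ if and only if $\alpha\in N(x)$.
\item One has $\ell(xy)=\ell(x)+\ell(y)$ if and only if $N(x^{-1})\cap N(y)=\emptyset$. In that case $N(xy)=N(x)\sqcup xN(y)$.
\item $N(x)$ is \emph{convex}: it contains every root that is a non-negative combination of its elements.
\item $N(x)\cap\Phi_J$ is the inversion set of an element of $W_J$.
\end{itemize}

\subsection{Depth}

The \emph{depth} of $\alpha\in\Phi^+$, introduced in \cite{BH}, is
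\[
\dep(\alpha)=\min\{\ell(x) : \alpha\in N(x)\}.
\]
The roots of depth $1$ are the simple roots, and $\ell(s_\alpha)=2\dep(\alpha)-1$. If $\alpha\neq\alpha_s$, then $\dep(s\alpha)-\dep(\alpha)$ is $-1$, $0$ or $1$ according as $B(\alpha,\alpha_s)$ is positive, zero or negative \cite[Lemma 4.6.2]{BB}. Hence for every non-simple $\alpha\in\Phi_J^+$ there is $s\in J$ with
\begin{equation}\label{Edescent}
s\alpha=\alpha-c\alpha_s,\qquad c>0,\qquad \dep(s\alpha)=\dep(\alpha)-1.
\end{equation}
In particular, the depth of $\alpha$ is the same in $W_J$ as in $W$. A positive root of the form $x\alpha_s$ has depth at most $\ell(x)+1$.

\subsection{Affine groups}

If $W$ is affine, let $\Sigma$ be the reduced irreducible root system for which $W$ is generated by the reflections in the affine roots $a+k$, with $a\in\Sigma$ and $k\in\Z$. The group $\Wt$ acts on the apartment by affine isometries. Up to positive scalars, $\Phi$ is identified with the set of affine roots, and $\Phi^+$ with those that are positive on the base alcove $\alc$. Write $2\rho$ for the sum of $\Sigma^+$.

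\subsection{The Demazure product}

This is the associative operation $*$ on $\Wt$ such that $s*s=s$ for $s\in S$, and $x*y=xy$ whenever $\ell(xy)=\ell(x)+\ell(y)$. Inversion reverses it. For all $x,y$ there are $x',y'$ with
\begin{equation}\label{Edemazure}
x*y=x'y=xy',\qquad \ell(x')\leq\ell(x),\qquad \ell(x*y)-\ell(x)=\ell(y')\leq\ell(y).
\end{equation}
In particular, $N(x)\subset N(x*y)$. On $W$, the product is monotone in each variable for the Bruhat order. Write $x^{*n}$ for the $n$-th power.

\section{Basic Lemmas}\label{Slemmas}

\subsection{Diamond distance}

\begin{defn}
For $J\subset S$ and $w\in\Wt$, the \emph{Diamond Distance} $r_J(w)\in\{0,1,\dots,\infty\}$ is the least number of lateral conjugations by elements of $J$ that take $w$ to some $w'$ with $\ell(sw's)>\ell(w')$ for some $s\in J$. Set $r=r_S$.
\end{defn}

Clearly $r_J(w^{-1})=r_J(w)$. Also $r_J(w)\leq r_J(sws)+1$ if $s\in J$ and $\ell(sws)=\ell(w)$.

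For $w\in\Wt$ and $s\in S$, exactly one of the following cases occurs. The stated consequences follow because $s$ permutes $\Phi^+\setminus\{\alpha_s\}$.
\begin{itemize}
\item[\textbf{(C1)}] The roots $w\alpha_s$ and $w^{-1}\alpha_s$ are positive, and $w\alpha_s\neq\alpha_s$. Then $\ell(sws)=\ell(w)+2$.
\item[\textbf{(C2)}] $w\alpha_s=\alpha_s$. Then $sws=w$.
\item[\textbf{(C3)}] Exactly one of $w\alpha_s$ and $w^{-1}\alpha_s$ is negative. Then $\ell(sws)=\ell(w)$.
\item[\textbf{(C4)}] Both are negative. Then $sws=w$ or $\ell(sws)=\ell(w)-2$.
\end{itemize}

\subsection{Two facts about depth}

\begin{lemma}\label{Lfold}
If $\eta,\zeta\in\Phi^+$ and $B(\eta,\zeta)<0$, then $\dep(s_\zeta\eta)\geq\dep(\eta)$.
\end{lemma}

\begin{proof}
The root $s_\zeta\eta$ is a positive combination of $\eta$ and $\zeta$. If it lies in $N(x)$, then $\eta\in N(x)$ or $\zeta\in N(x)$. In the second case $\ell(s_\zeta x)<\ell(x)$ and $\eta\in N(s_\zeta x)$. Either way, $\dep(\eta)\leq\ell(x)$.
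\end{proof}

\begin{lemma}\label{Laffinedepth}
Let $W$ be affine, and let $\alpha=a+k$ be an affine root with $0<\alpha<1$ on $\alc$. Then $\dep(\alpha)+\dep(1-\alpha)\leq h$, with equality if $a^\vee$ is conjugate to the highest coroot.
\end{lemma}

\begin{proof}
If $b+j\in N(s_\alpha)$, then $\langle a^\vee,b\rangle>0$. If $b+j\in N(s_{1-\alpha})$, then $\langle a^\vee,b\rangle<0$. So the two inversion sets are disjoint, and
\[
\ell(s_\alpha s_{1-\alpha})=2\dep(\alpha)+2\dep(1-\alpha)-2.
\]
The product $s_\alpha s_{1-\alpha}$ is translation by $\pm a^\vee$. Its length is therefore $\langle a^\vee_+,2\rho\rangle=2\hgt(a^\vee_+)$, where $a_+^\vee$ is the dominant conjugate of $a^\vee$. The highest coroot has height $h-1$.
\end{proof}

\subsection{First criterion}

\begin{defn}
A root $\alpha\in\Phi^+$ is a \emph{Valley} for $w\in\Wt$ if $w\alpha\neq\alpha$, and both $w\alpha$ and $w^{-1}\alpha$ are positive of depth at least $\dep(\alpha)$.
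\end{defn}

\begin{lemma}\label{Lvalley}
If $\alpha$ is a Valley for $w$, then $r(w)\leq\dep(\alpha)-1$.
\end{lemma}

\begin{proof}
I use induction on $d=\dep(\alpha)$. If $d=1$, then (C1) applies. Otherwise choose $s$ as in (\ref{Edescent}) and set $\gamma=s\alpha$. If $(w,s)$ is in case (C1), then $r(w)=0$.

In cases (C2) and (C3), the conjugation $w\mapsto w'=sws$ is lateral. The roots $w^{\pm1}\alpha$ have depth at least $d\geq2$, so the roots $w'^{\pm1}\gamma=sw^{\pm1}\alpha$ are positive of depth at least $d-1$. Also $w'\gamma\neq\gamma$. Thus $\gamma$ is a Valley for $w'$, and $r(w)\leq r(w')+1\leq d-1$.

In case (C4), fix $\epsilon=\pm1$. The roots $\eta=w^\epsilon\alpha$ and $\zeta=-w^\epsilon\alpha_s$ are positive, $B(\eta,\zeta)<0$, and $w^\epsilon\gamma=s_\zeta\eta$. By Lemma \ref{Lfold}, the positive root $w^\epsilon\gamma$ has depth at least $d>\dep(\gamma)$. Thus $\gamma$ is a Valley for $w$ itself, and $r(w)\leq d-2$.
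\end{proof}

\subsection{Second criterion}

For $w\in\Wt$, set
\[
M(w)=\{g\in\Wt : g*w=w*g\},\qquad I(w)=\bigcup_{g\in M(w)}N(g).
\]
The set $M(w)$ contains $w$ and is closed under $*$. Associativity gives
\begin{equation}\label{Eshift}
g\in M(x*y)\ \Longrightarrow\ y*g*x\in M(y*x).
\end{equation}

\begin{lemma}\label{Luncovered}
If $\alpha\in\Phi_J^+$ and $\alpha\notin I(w)\cup I(w^{-1})$, then $r_J(w)\leq\dep(\alpha)-1$.
\end{lemma}

\begin{proof}
I again use induction on the depth. Suppose $\alpha=\alpha_s$. Both $w^{\pm1}\alpha_s$ are positive, since $N(w^{\pm1})\subset I(w^{\pm1})$. In case (C2) we would have $s\in M(w)$, hence $\alpha_s\in I(w)$. So (C1) applies.

Now let $\alpha$ be non-simple. Choose $s\in J$ as in (\ref{Edescent}) and set $\gamma=s\alpha$. For every $g\in\Wt$:
\begin{itemize}
\item[(a)] if $\gamma,\alpha_s\in N(g)$, then $\alpha\in N(g)$;
\item[(b)] if $\gamma\in N(g)$, then $\alpha\in N(s*g)$;
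\item[(c)] if $\gamma\in N(s*g)$, then $\alpha\in N(g)$.
\end{itemize}
Indeed, (a) is convexity. If $\alpha_s\in N(g)$, then $s*g=g$, and (b) and (c) follow from (a). Otherwise they follow from $N(s*g)=\{\alpha_s\}\sqcup sN(g)$.

In case (C1) there is nothing to prove. In cases (C2) and (C4), I claim that $\gamma\notin I(w)\cup I(w^{-1})$, which suffices by induction. By symmetry, suppose that $\gamma\in N(g)$ with $g\in M(w)$. In case (C2) we have $s*g\in M(w)$, so $\alpha\in I(w)$ by (b). In case (C4), the inversion set of $g*w=w*g\in M(w)$ contains both $\gamma$ and $\alpha_s$, so $\alpha\in I(w)$ by (a). Both conclusions contradict the hypothesis.

In case (C3), replace $w$ by $w^{-1}$ if necessary so that $y=sw$ is shorter than $w$. Then $w=s*y$, and the lateral conjugate $w'=sws$ equals $y*s$. It suffices to show that $\gamma\notin I(w')\cup I(w'^{-1})$.

Suppose $\gamma\in N(g)$ with $g\in M(w')$. Then $s*g*y\in M(w)$ by (\ref{Eshift}), and $\alpha\in N(s*g)\subset N(s*g*y)$ by (b). This is a contradiction.

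Suppose $\gamma\in N(g)$ with $g\in M(w'^{-1})$, where $w'^{-1}=s*y^{-1}$. Then $\gamma\in N(g*w'^{-1})=N(s*y^{-1}*g)$. By (c), $\alpha\in N(y^{-1}*g)\subset N(y^{-1}*g*s)$. But $y^{-1}*g*s\in M(w^{-1})$ by (\ref{Eshift}), which is again a contradiction.
\end{proof}

\section{Demazure Powers}\label{Spowers}

The goal of this section is to show that $I(w)$ is locally no larger than a single inversion set. Demazure powers were used earlier by Speyer \cite{Spe} to study Coxeter elements. I need three published results. In each, $K\subset S$ is irreducible and $W_K$ is infinite.
\begin{itemize}
\item[\textbf{(F1)}] The sets $T(z)=\{z'\in W_K : \ell(zz')=\ell(z)+\ell(z')\}$, for $z\in W_K$, are finite in number. Equivalently, the language of reduced words is regular (\cite{BH}; see also \cite[\S4.8]{BB}).
\item[\textbf{(F2)}] Proper standard parabolic subgroups of $W_K$ have infinite index \cite[Proposition 4.2]{Deo}.
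\item[\textbf{(F3)}] If $K$ is indefinite and $v\in W_K$ lies in no proper parabolic subgroup of $W_K$, then $\langle v\rangle$ has finite index in the centralizer of $v$ in $W_K$ \cite[Corollary 6.3.10]{Kra}.
\end{itemize}

\begin{lemma}\label{Lperiodic}
Let $K$ be indefinite, and let $x\in W_K$ have support $K$. There are $m,k\geq1$ and $z,v\in W_K$ such that:
\begin{enumerate}
\item $x^{*(m+jk)}=zv^j$ and $\ell(zv^j)=\ell(z)+j\ell(v)$ for all $j\geq0$;
\item the set $P$ of roots in $\Phi_K$ with finite $\langle v\rangle$-orbit is finite, and the group $U=\langle s_\gamma:\gamma\in P\rangle$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in W_K$ and $s\in K$, the set $T(y)$ determines both $y^{-1}(y*s)$ and $T(y*s)$. By induction, the same holds with any element of $W_K$ in place of $s$. By (F1), choose $m,k\geq1$ with $T(x^{*m})=T(x^{*(m+k)})$. Then (1) holds with $z=x^{*m}$ and $v=z^{-1}x^{*(m+k)}$.

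Every $y\in W_K$ satisfies $y\leq x^{*n}$ in the Bruhat order once $n\geq\ell(y)$. By (1), it follows that $y\in z'W_{\supp(v)}$ for some $z'\leq z$. So $W_{\supp(v)}$ has finite index, and $\supp(v)=K$ by (F2). In particular, $N(v)$ spans $V_K$.

I claim that no power $v^j$ with $j\geq1$ lies in a proper parabolic subgroup. Otherwise $v^j$ fixes a non-zero linear form $\phi$ in the Tits cone of $W_K$, and such a form is negative on only finitely many positive roots. Let $\gamma\in N(v)$. Since $\ell(v^i)=i\ell(v)$, the roots $v^i\gamma$ for $i\geq0$ are positive and distinct, and so are the roots $-v^{-i}\gamma$ for $i\geq1$. As $\phi$ is constant on the $\langle v^j\rangle$-orbit of $\gamma$, it can be neither negative nor positive there. So $\phi$ vanishes on $N(v)$, a contradiction.

Since $V_K$ has finite dimension, a single power $v^j$ with $j\geq1$ fixes $P$ pointwise. The reflections $s_\gamma$ with $\gamma\in P$ centralize $v^j$. A coset of the central infinite cyclic subgroup $\langle v^j\rangle$ of the centralizer contains at most one involution, so $P$ is finite by (F3). Finally, these reflections form a finite set of involutions closed under mutual conjugation. A shortest word in them therefore has no repeated letter, and $U$ is finite.
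\end{proof}

\begin{prop}\label{Pdirected}
Let $w\in\Wt$, and let $J\subset\supp(w)$ be indefinite. Then every finite subset of $I(w)\cap\Phi_J$ is contained in $N(a)$ for some $a\in W_J$.
\end{prop}

\begin{proof}
Let $y=w^{*d}$, where $d$ is the order of the image of $w$ in $\Aut(W,S)$. Then $y\in W$, $\supp(y)=\supp(w)$ and $M(w)\subset M(y)$. Let $K$ be the irreducible component of $\supp(y)$ containing $J$. It is indefinite. Let $x$ be the $W_K$-component of $y$, so that $y^{*n}$ and $x^{*n}$ act in the same way on $\Phi_K$. Apply Lemma \ref{Lperiodic} to $x$ and set $z_j=zv^j$. The sets $N(z_j)$ increase with $j$, and $z_jP=zP$ for all $j$.

Choose $u_j\in U$ so that $z_ju_j$ has maximal length in $z_jU$. It suffices to show that each $\gamma\in I(w)\cap\Phi_K$ lies in $N(z_ju_j)$ for all large $j$, since one may then intersect with $\Phi_J$.

If $\gamma\in zP$, then $s_\gamma z_ju_j\in z_jU$, so $\gamma\in N(z_ju_j)$ by maximality.

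Suppose $\gamma\notin zP$, so that the roots $z_j^{-1}\gamma$ are pairwise distinct. Choose $g\in M(y)$ with $\gamma\in N(g)$, and put $n=m+jk$. By (\ref{Edemazure}),
\[
\gamma\in N(g*y^{*n})=N(y^{*n}*g)=N(y^{*n})\sqcup y^{*n}N(g_j)
\]
for some $g_j$ with $\ell(g_j)\leq\ell(g)$. So $z_j^{-1}\gamma$ is either negative or of depth at most $\ell(g)$. There are finitely many roots of bounded depth, so $z_j^{-1}\gamma$ is negative for all large $j$. The elements of the finite group $U$ change the signs of only finitely many roots. Hence $u_j^{-1}z_j^{-1}\gamma<0$ for all large $j$.
\end{proof}

\section{Covering Depth}\label{Scovering}

\begin{prop}\label{P29}
If $W$ is indefinite, then $\kappa(W)\leq29$.
\end{prop}

Say that two positive roots $\alpha,\beta$ \emph{clash} if $B(\alpha,\beta)\leq-1$. Their non-negative combinations then include infinitely many roots, so by convexity no inversion set contains both. A covering by two inversion sets would therefore give a proper $2$-coloring of the graph of clashes. So it suffices to find \emph{a closed walk of odd length in this graph, using only roots of depth at most $29$}.

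Passing to a standard parabolic subgroup, I may assume that $S$ is a minimal indefinite diagram. Then $B$ is positive semidefinite on $V_{S\setminus\{s\}}$ for every $s$, but not on $V$. It is non-degenerate, since a non-zero vector in the radical would span a complement to some $V_{S\setminus\{s\}}$. Thus $S$ is hyperbolic in the sense of \cite[\S6.8]{Hum}. Either it has rank $3$, or it is one of the finitely many diagrams of rank $4$ to $10$ listed in \cite[\S6.9]{Hum}.

If $S$ contains an affine subdiagram $K$, then $S=K\cup\{t\}$ by minimality. The list shows that one can choose $K$ with Coxeter number $h\leq15$, with three exceptions. In these, $K$ is $\widetilde E_7$ or $\widetilde E_8$, and $t$ is joined only to an extending vertex of $K$. If $S$ contains no affine subdiagram, then it is compact hyperbolic and has rank at most $5$. I treat these three situations in turn.

\subsection{Case: an affine subdiagram with $h\leq15$}

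Choose $s\in K$ adjacent to $t$. Set $\alpha=\alpha_s$, and let $\beta\in\Phi_K^+$ correspond to the affine root $1-\alpha$. Then $B(\alpha,\beta)=-1$, $B(\alpha_t,\alpha)\leq-1/2$ and $B(\alpha_t,\beta)\leq0$. It follows that the three roots
\[
\alpha_t,\qquad s\beta=2\alpha+\beta,\qquad s_\beta s\beta=2\alpha+3\beta
\]
clash pairwise.

By Lemma \ref{Laffinedepth}, $\beta=x\alpha_{s'}$ with $s'\in K$, $x\in W_K$ and $\ell(x)\leq h-2$. The set $N(xs')=N(x)\sqcup\{\beta\}$ does not contain $\alpha$, which clashes with $\beta$. So $x^{-1}$ keeps $\alpha$, $\beta$ and $\alpha_t$ positive. It takes the three roots above to
\[
x^{-1}\alpha_t,\qquad x^{-1}sx\alpha_{s'},\qquad s'x^{-1}sx\alpha_{s'}.
\]
These are positive, clash pairwise, and have depth at most $2\ell(x)+3\leq2h-1\leq29$.

\subsection{Case: the three exceptions}

Let $s_0\in K$ be the neighbor of $t$, and set $c=2\cos(\pi/m_{s_0t})\geq1$. The root system $\Sigma$ of $K\setminus\{s_0\}$ has type $E_7$ or $E_8$ and is orthogonal to $\alpha_t$. Let $\theta$ be its highest root. For $\mu\in\Sigma^+$, set
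\[
\overline\mu=\alpha_{s_0}+\theta-\mu,\qquad \mu^\dagger=\alpha_t+c\,\overline\mu .
\]
There is $x\in W_{K\setminus\{s_0\}}$ of length $h-1-\hgt(\mu)$ with $x\theta=\mu$. Then $\overline\mu=x\alpha_{s_0}$ and $\mu^\dagger=xs_0\alpha_t$. Since $h\leq30$, the roots $\mu$ and $\overline\mu$ have depth at most $29$, and so does $\mu^\dagger$ when $\hgt(\mu)\geq2$.

If $\nu\in\Sigma^+$ and $B(\mu,\nu)=-1/2$, then
\[
B(\overline\mu,\mu)=-1,\qquad B(\mu,\mu^\dagger)=-c,\qquad B(\mu^\dagger,\overline\nu)=-c .
\]
So $\overline\mu$ and $\overline\nu$ are joined by a walk of length $3$ of the required kind, provided that one of $\mu,\nu$ is non-simple.

Now $\Sigma$ has a standard subsystem of type $A_6$. In its usual coordinates, consider the cyclic sequence
\[
e_1-e_2,\quad e_2-e_4,\quad e_4-e_6,\quad e_6-e_7,\quad e_2-e_6 .
\]
Each consecutive pair has $B=-1/2$ and includes a non-simple root. This gives a closed walk of length $15$.

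\subsection{Case: the compact diagrams}

For any $t\in S$, the set $K=S\setminus\{t\}$ is spherical, so $V_K$ is Euclidean. Let $(\omega_s)$ be the basis of $V_K$ dual to $(\alpha_s)$, and set
\[
p=\sum_{s\in K}c_s\omega_s,\qquad c_s=\cos(\pi/m_{st}).
\]
Then $\alpha_t+p$ is orthogonal to $V_K$. So $z\alpha_t=\alpha_t+p-zp$ for $z\in W_K$, and
\[
B(z\alpha_t,z'\alpha_t)=1-\tfrac12|zp-z'p|^2 .
\]
It is therefore enough to find an odd closed walk through points $zp$ with $\ell(z)\leq28$, all of whose steps have Euclidean length at least $2$.

The quantity $|zp-z'p|^2=2B(p,p-z^{-1}z'p)$ is a quadratic form in the $c_s$. Its coefficients are non-negative, because each $\omega_s-z^{-1}z'\omega_s$ is a non-negative combination of simple roots. So I may decrease the $c_s$, keeping them non-negative, before looking for the walk. Note that $|p-sp|=2c_s$. Let $\tau=(1+\sqrt5)/2$.

\smallskip
\emph{Rank $3$.} Let $K$ be an edge with the largest label $m$. If the diagram is a triangle, then $m\geq4$, and I take both $c_s$ equal to $1/2$. If it is a path, then either $m\geq7$, or $m\in\{5,6\}$ and the other label is at least $4$. So I may assume that $W_Kp$ is a regular $n$-gon, either with side $1$ and $n\geq7$, or with side $\sqrt2$ and $n\in\{5,6\}$.

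In the first case, a chord spanning three sides has length $1+2\cos(2\pi/n)>2$. For $n\geq9$, use the triangle on the vertices $0,3,-3$, where $p$ is vertex $0$. For $n=8$, use the steps $3,3,3,3,4$. For $n=7$, use seven steps of $3$. In the second case, a chord spanning two sides has length $2\sqrt2\cos(\pi/n)>2$, and such chords form a pentagram or a triangle. All these vertices are reached with $\ell(z)\leq8$.

\smallskip
\emph{Rank $4$.} Here $\ell(z)\leq15$ for all $z\in W_K$. If the diagram has a label $5$, take $K=\{s_1,s_2,s_3\}$ of type $H_3$, with $m_{s_1s_2}=5$ and $m_{s_2s_3}=3$. Since $S$ is not $H_4$, I may take $p$ to be $\omega_{s_1}/2$, $\omega_{s_2}/2$ or $\omega_{s_3}/\sqrt2$. The orbit is then a dodecahedron with edge $1$, an icosidodecahedron with edge $1$, or an icosahedron with edge $\sqrt2$. Each has three vertices at mutual distance $\sqrt2\,\tau>2$. They are, respectively, a face of an inscribed tetrahedron, three mutually orthogonal vertices, and the three vertices lying across the edges of one face.

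The two remaining diagrams are cycles, in which $K$ can be taken of type $B_3$ with $t$ joined to both ends. Taking both non-zero $c_s$ equal to $1/2$, the orbit consists of the signed permutations of $\frac12(1+\sqrt2,1,1)$. The three cyclic shifts of $\frac12(1+\sqrt2,-1,-1)$ are at mutual distance $1+\sqrt2>2$.

\smallskip
\emph{Rank $5$.} In four of the diagrams one can take $K=\{s_1,\dots,s_4\}$ of type $H_4$, numbered along the path with $m_{s_1s_2}=5$, and with $t$ joined to $s_4$ or $s_3$. I take $p=\omega_{s_4}/2$ or $p=\omega_{s_3}/2$. The first is a vertex of a $600$-cell with edge $1$, and the second is a sum of two adjacent such vertices, so $|p|\geq\tau$. In the fifth diagram, $K$ has type $F_4$ and $t$ is joined to both ends. Then $p$ is a sum of two dominant vectors, each a vertex of a $24$-cell with edge $1$ and so of norm $1$. In all cases $|p|^2\geq2$.

The group $W_K$ contains a reflection subgroup of type $D_4$. For a suitable identification of $V_K$ with the quaternions, it therefore contains left multiplication by $\pm1,\pm\mathbf{i},\pm\mathbf{j}$. For any choice of signs, the points $\pm p,\pm\mathbf{i}p,\pm\mathbf{j}p$ are three mutually orthogonal points of the orbit, at mutual distance at least $2$.

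It remains to choose the signs. For $q\in W_Kp$, the shortest $z$ with $zp=q$ has length $\#\{\beta\in\Phi_K^+ : B(\beta,q)<0\}$. These numbers for $q$ and $-q$ add up to the number of positive roots not orthogonal to $p$. That number is $45$ or $54$ in type $H_4$, and at most $24$ in type $F_4$. So the signs can be chosen with $\ell(z)\leq27$. This completes the proof of Proposition \ref{P29}. \qed

\section{Proof of Main Theorem}\label{Sproof}

Part (3) is Proposition \ref{P29}. Parts (1) and (2) are proved separately in the two types.

\subsection{Case: affine groups}

\begin{prop}
If $W$ is affine and $w\in\Wt$ is eligible, then $r(w)\leq h-2$.
\end{prop}

\begin{proof}
Let $u\in\Wf\setminus\{1\}$ be the linear part of $w$, and let $m$ be its order. Then $w^m$ is translation by a vector $\nu$ fixed by $u$. The stabilizer of $\nu$ in $\Wf$ is the Weyl group of $\{a\in\Sigma : \langle\nu,a\rangle=0\}$. So there is $a\in\Sigma$ with $\langle\nu,a\rangle=0$ and $ua\neq a$. The $\langle w\rangle$-orbit $O$ of the affine root $a$ is then finite, and $w$ fixes none of its elements.

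For each $k\in\Z$, the set $O+k$ is also an orbit. Take the least $k$ for which all its elements are positive. Some $\alpha\in O+k$ then satisfies $0<\alpha<1$ on $\alc$, and $\dep(\alpha)\leq h-1$ by Lemma \ref{Laffinedepth}. An element of least depth in $O+k$ is thus a Valley of depth at most $h-1$. Now apply Lemma \ref{Lvalley}.
\end{proof}

\begin{prop}
If $W$ is affine, there is a non-translation $w\in W$ such that $\ell(x^{-1}wx)\leq\ell(w)$ whenever $\ell(x)\leq h-2$.
\end{prop}

\begin{proof}
Choose a simple root $a\in\Sigma$ whose coroot is conjugate to the highest coroot. By Lemma \ref{Laffinedepth}, $\dep(1-a)=h-1$. Let $w=t_\lambda s_a$, where $t_\lambda$ is translation by an element $\lambda$ of the coroot lattice, to be chosen.

For an alcove $\mathfrak{D}$ and $b\in\Sigma$, let $k_b(\mathfrak{D})$ be the integer part of $b$ on $\mathfrak{D}$. Then $k_{-b}=-k_b-1$ and $k_b(w\mathfrak{D})=\langle\lambda,b\rangle+k_{s_ab}(\mathfrak{D})$. Choose $\lambda$ so antidominant that $k_b(w\mathfrak{D})<k_b(\mathfrak{D})$ for all $b\in\Sigma^+$ and all $\mathfrak{D}=x\alc$ with $\ell(x)\leq h-2$. For such $x$, count the hyperplanes separating $\mathfrak{D}$ from $w\mathfrak{D}$. Since $s_a$ permutes $\Sigma^+\setminus\{a\}$, this gives
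\[
\ell(x^{-1}wx)=\sum_{b\in\Sigma^+}\bigl(k_b(\mathfrak{D})-k_b(w\mathfrak{D})\bigr)=-\langle\lambda,2\rho\rangle+1+2k_a(\mathfrak{D}).
\]
As $\ell(x)<\dep(1-a)$, the affine root $1-a$ is positive on $\mathfrak{D}$. So $k_a(\mathfrak{D})\leq0=k_a(\alc)$.
\end{proof}

\begin{remark}
The requirement that the linear part lie in $\Wf$, which is automatic in Iwahori-Weyl groups, cannot be dropped. Replace $s_a$ by a non-trivial diagram automorphism of $\Sigma$. The same count shows that $\ell(x^{-1}wx)$ is constant on a ball of any prescribed radius once $\lambda$ is sufficiently antidominant.
\end{remark}

\subsection{Case: indefinite groups}

Part (1) is the case $J=S$ of the next proposition, in which $(W,S)$ is arbitrary. The reduction to full support at the start of the proof is adapted from \cite[\S3]{MR}.

\begin{prop}\label{Pindefinite}
Let $J\subset S$ be indefinite, and suppose that $w\in\Wt$ does not fix all the roots $\alpha_s$ with $s\in J$. Then $r_J(w)\leq\kappa(W_J)-1\leq28$.
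\end{prop}

\begin{proof}
Write $w=x\delta$ with $x\in W$ and $\delta\in\Aut(W,S)$, and set $L=\supp(w)=\supp(w^{-1})$.

Suppose first that $J\not\subset L$. For $s\in J\setminus L$, both $w^{\pm1}\alpha_s$ are positive, so $(w,s)$ is in case (C1) or (C2). In case (C2), $\delta$ fixes $s$ and $x$ fixes $\alpha_s$. The form $-B(\alpha_s,\cdot)$ on $V_L$ lies in the closed fundamental chamber of $W_L$, so its stabilizer is generated by the elements of $L$ that commute with $s$. Hence $s$ commutes with $\supp(x)$, and so with $L$. If (C2) held for all $s\in J\setminus L$, then irreducibility of $J$ would force $J\cap L=\emptyset$, contrary to the hypothesis on $w$. So (C1) occurs, and $r_J(w)=0$.

Now suppose that $J\subset L$. Let $X$ be the finite set of roots in $\Phi_J^+$ of depth at most $\kappa(W_J)$. By Proposition \ref{Pdirected}, there are $a,b\in W_J$ with $X\cap I(w)\subset N(a)$ and $X\cap I(w^{-1})\subset N(b)$. By the definition of $\kappa$, some $\alpha\in X$ lies outside $N(a)\cup N(b)$. Apply Lemma \ref{Luncovered} to this $\alpha$.
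\end{proof}

\begin{prop}
If $W$ is indefinite, there is $w\in W\setminus\{1\}$ such that $\ell(x^{-1}wx)\leq\ell(w)$ whenever $\ell(x)\leq\kappa(W)-1$.
\end{prop}

\begin{proof}
Choose $a,b\in W$ such that $N(a)\cup N(b)$ contains every positive root of depth at most $\kappa(W)-1$. Let $X$ be the set of roots $\pm\alpha$ with $\dep(\alpha)\leq\kappa(W)$. Let $Y$ be the union of the sets $zX$ with $\ell(z)\leq\max(\ell(a),\ell(b))$.

Every $W$-orbit in $\Phi$ is infinite, because it spans $V$ and the infinite group $W$ acts faithfully on $V$. Neumann's separation lemma \cite[Lemma 2.3]{Neu} says that a group acting with only infinite orbits can move any finite set off itself. So there is $g\in W$ with $gY\cap Y=\emptyset$.

Set $w=a*g*b^{-1}$. Then $N(a)\subset N(w)$ and $N(b)\subset N(w^{-1})$. By (\ref{Edemazure}), $w=a'gb'$ with $\ell(a')\leq\ell(a)$ and $\ell(b')\leq\ell(b)$. Hence $wX\cap X=\emptyset$, and in particular $w\neq1$.

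Let $x=ys$ with $\ell(x)=\ell(y)+1\leq\kappa(W)-1$. The positive root $\alpha=y\alpha_s$ has depth at most $\kappa(W)-1$, so $w^\epsilon\alpha<0$ for some $\epsilon=\pm1$. The root $w^\epsilon\alpha$ is not in $X$, whereas every root whose sign is changed by $y^{-1}$ is in $X$. Hence $(y^{-1}wy)^\epsilon\alpha_s=y^{-1}w^\epsilon\alpha<0$. So $(y^{-1}wy,s)$ is in case (C3) or (C4), and $\ell(x^{-1}wx)\leq\ell(y^{-1}wy)$. The claim follows by induction on $\ell(x)$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Application to Hecke Algebras}\label{Shecke}

Let $\mathcal{H}$ be the complex Hecke algebra, with any parameters $q(s)$, of an infinite irreducible Coxeter group $W$, or of a quasi-Coxeter group as in \cite[\S8]{Ros}. It has a basis $(T_x)$ in which $T_sT_x=T_{sx}$ if $\ell(sx)>\ell(x)$, and $T_sT_x=(q(s)-1)T_x+q(s)T_{sx}$ otherwise. The symmetric rules hold on the right. Write $f_x$ for the coefficient of $T_x$ in $f\in\mathcal{H}$.

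The comparison of coefficients below is the one used for central elements in \cite{Hai} and \cite{Ros}. The Main Theorem adds a bound on the number of comparisons that does not depend on $L$.

\begin{proof}[Proof of the Corollary]
Since $f$ vanishes in lengths greater than $L$, the multiplication rules give
\begin{equation}\label{Ecommutator}
(T_sf-fT_s)_x=f_{sx}-f_{xs}\qquad\text{whenever }\ell(x)=L+1 .
\end{equation}
Let $C$ be the maximum appearing in the Corollary. Suppose that $\ell(y)=L$, $\ell(sys)\geq L$ and $sys\neq y$. Then $(y,s)$ is in case (C1) or (C3), so one of $sy$ and $ys$ has length $L+1$. Taking it as $x$ in (\ref{Ecommutator}) gives $|f_y-f_{sys}|\leq C$. By the Main Theorem, at most $R(W)+1$ such steps lead from $w$ to an element of length $L+2$, where $f$ vanishes. This proves the inequality.

For optimality, take an eligible $w$ with $r(w)=R(W)$, and set $L=\ell(w)$. Let $f=\sum_y(r(y)+1)T_y$, where $y$ runs over the finitely many elements reached from $w$ by lateral conjugations. A lateral conjugation changes $r$ by at most $1$, and $r(y)=0$ if some $sys$ is longer than $y$. So every difference in (\ref{Ecommutator}) has absolute value at most $1$, while $f_w=R(W)+1$.
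\end{proof}

Taking $f$ central shows that no element of maximal length in its support is eligible. This is the fact behind the dimension bounds of \cite{Ros} and the triviality of the center in \cite{MR}.

\end{document}
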